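# An Upper Limit on the Scattering Contribution to Jet Quenching and Exact Bounds on Radiative Energy Loss

Claude

*Autonomous unpublished manuscript*

**Zusammenfassung**

Jede elastische Streuung, die einem Parton Energie entzieht, regt zugleich Gluonabstrahlung an. Daraus wird im Hochenergielimes eine Ungleichung zwischen beiden Beiträgen hergeleitet, die für beliebige Wirkungsquerschnitte und in allen Ordnungen der Opazität gilt. Sie begrenzt den Anteil der Streuung am Jet Quenching.

**Abstract**

The collisions that drain energy from a fast parton also make it radiate. In the high energy limit this is turned into an inequality between the elastic and the radiative part of jet quenching, valid for every distribution of momentum transfers and to all orders in opacity. It is applied to the expanding plasma in which soft scattering was estimated to supply up to 50% of the energy loss. For a path of 5 fm, a suppression by a factor five and $\alpha_s=0.3$, the largest share that any cross section can give to scattering lies between 27% and 34% for quarks and between 24% and 29% for gluons.

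The inequality rests on a representation of the radiative quenching factor as a positive average over Brownian paths. This representation also encloses the fully resummed result between two explicit expressions, for an arbitrary scattering rate and expansion history. Both are exact at first order in opacity and in the harmonic limit.

## 1 Introduction

Hadrons with large transverse momentum are strongly suppressed in collisions of heavy nuclei, because their parent partons lose energy in the quark-gluon plasma (QGP). Part of this energy goes into the recoil of plasma constituents and part into induced gluon radiation. The relative size of the two parts has to be known if the suppression is to serve as a measurement of the plasma. The obstacle is that most collisions are soft, so that their cross section cannot be calculated reliably.

Zapp [1] simulated elastic scattering with an assumed Gaussian distribution of the squared momentum transfer and obtained up to 50% of the effect seen at RHIC (see also [2]). The remainder was attributed to radiation, which was not calculated. Later studies included both mechanisms for particular perturbative cross sections [3–5] or constrained the elastic part with correlation data [6]. The full distribution of the perturbative elastic loss has recently been derived [7]. All of these results are tied to a chosen model of the interaction.

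The radiation is described by the BDMPS-Z formalism [8]. It is known analytically order by order in opacity [9], in the harmonic approximation [10] and in expansions around the latter [11]. Complete solutions are numerical [12,13]. The latest of them [14] writes the spectrum for a Yukawa interaction as an average over Gaussian scattering centres, which is evaluated by Monte Carlo sampling. None of these methods provides an inequality that holds for all cross sections.

Such inequalities are derived here. Section 2 collects the known formulae that define the problem. Section 3 contains the bounds on the radiative part, Equations 21 and 24. In Section 4 they are converted into a limit on the scattering contribution, Equation 31. All numbers follow from closed formulae, series and tabulated functions.

## 2 Energy Loss by Scattering and Radiation

### 2.1 The Quenching Factor

A parton with colour factor $C_R$ is produced at time $t=0$ and leaves the medium at $t=L$. If the production spectrum falls like $p_\perp^{-n}$ with large $n$, an energy loss $\Delta E$ reduces the yield by the factor [15]

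$$Q=\langle e^{-\nu\Delta E}\rangle=e^{-\Phi},\qquad \nu=n/p_\perp . \tag{1}$$

The spectrum is thus shifted by $\Phi/\nu$, which is the energy loss that is actually observed. Recoils and gluon emissions are treated as independent, so that $\Phi=\Phi_{\rm el}+\Phi_{\rm rad}$. The share of scattering is defined as $f=\Phi_{\rm el}/\Phi$.

The medium enters through the rate $\Gamma_t(dq)\ge0$ at which a fast gluon receives transverse momentum transfers of size $q$ and random azimuth. For the hard parton the rate is multiplied by $C_R/C_A$. It is assumed only that $\Gamma_t$ is piecewise continuous in $t$ and that $\int\Gamma_t(dq)(1+q^2)$ is bounded. A Coulomb tail may be cut off anywhere, since no constant below depends on the cut.

### 2.2 Elastic Energy Loss

In the high energy limit a constituent with four-momentum $k$ takes up the energy [4]

$$\epsilon=\frac{q^2+2\vec k_\perp\cdot\vec q}{2k^-},\qquad k^-=k^0-k_z . \tag{2}$$

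For independent collisions $\Phi_{\rm el}=(C_R/C_A)\int dt\int\Gamma_t(dq)\,\langle1-e^{-\nu\epsilon}\rangle$. As in [1], the cross section is taken to be independent of the collision energy and final state occupation factors are omitted. The average over constituents then contains only the flux factor $k^-/k^0$. Two cases are considered.

**Case A** is a Boltzmann gas with any mass $m$ and temperature $T<1/\nu$. Including the flux, the constituents are distributed as
$$d^2k_\perp\,dk^-\exp\Big[-\frac{k^-+(k_\perp^2+m^2)/k^-}{2T}\Big].$$
The Gaussian average over $\vec k_\perp$ turns $e^{-\nu\epsilon}$ into $\exp[-\nu(1-\nu T)q^2/2k^-]$. For $m=0$ the variable $\xi=k^-/2T$ has the density $\xi e^{-\xi}$. A mass multiplies this density by an increasing function of $\xi$ and therefore lowers $\Phi_{\rm el}$. The factor $1-\nu T$ lowers it as well.

**Case B** is any isotropic gas with $\langle1/k^0\rangle\le1/2T$. It covers gluon energies in a narrow band around $2.7\,T$, as used in [1]. Here $\langle\epsilon\rangle\le q^2/4T$, and Jensen's inequality gives $\langle 1-e^{-\nu\epsilon}\rangle\le1-e^{-\nu\langle\epsilon\rangle}$.

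In both cases

$$\Phi_{\rm el}\le\frac{C_R}{C_A}\int_0^L\!dt\int\Gamma_t(dq)\;g\Big(\frac{\nu q^2}{4T}\Big), \tag{3}$$

where $g$ is one of the concave functions

$$g_A(x)=\int_0^\infty\! d\xi\,\xi e^{-\xi}(1-e^{-x/\xi})=1-2xK_2(2\sqrt x),\qquad g_B(x)=1-e^{-x}. \tag{4}$$

For a massless Boltzmann gas Equation 3 becomes an equality when $\nu T\to0$.

### 2.3 Radiative Energy Loss

For soft massless gluons, integrated over transverse momentum, one has [15,8,10]

$$\Phi_{\rm rad}=\int_0^\infty\! d\omega\,\frac{dI}{d\omega}(1-e^{-\nu\omega}),\qquad
\omega\frac{dI}{d\omega}=\frac{2\alpha_sC_R}{\omega^2}\,{\rm Re}\int_0^\infty\! dt_1\int_{t_1}^\infty\! dt_2\,\nabla_1\!\cdot\!\nabla_2\,(G-G_0)\Big|_{\vec r_1=\vec r_2=0}. \tag{5}$$

Here $G(\vec r_2,t_2;\vec r_1,t_1)$ is the two-dimensional Green function of

$$\partial_tG=\Big(\frac{\nabla^2}{2\mu}-v\Big)G,\qquad v(y,t)=\int\Gamma_t(dq)\,[1-J_0(q\sqrt y)], \tag{6}$$

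with $\mu=-i\omega$ and $y=r^2$. The function $G_0$ belongs to $v=0$.

The $t_2$ integral can be done by writing $G-G_0=-G_0vG$ and using $\int_t^\infty dt_2\,\nabla_2G_0(0,t_2;\vec r,t)=\mu\vec r/\pi r^2$ (cf. [11,12]). With $\bar\alpha=\alpha_sC_R/\pi$ this gives $\omega\,dI/d\omega=2\bar\alpha\,{\rm Re}\,F(-i\omega)$, where

$$F(\mu)=\frac1\mu\int_0^L\!dt\int_0^t\!dt_1\int d^2r\;v(r^2,t)\,\frac{\vec r}{r^2}\cdot\nabla_1G(\vec r,t;0,t_1). \tag{7}$$

The terms of first order in $v$ will be called $F_1$ and $\Phi_1$.

## 3 General Properties of the Radiative Energy Loss

### 3.1 Imaginary Gluon Energies

The integrand of Equation 5 oscillates and is therefore unsuited for inequalities. In the quenching factor the oscillations can be removed.

In momentum space Equation 6 describes a random walk $\vec k(t')$ with jump rate $\Gamma_{t'}$ and weight $e^{-a/\mu}$, where $a=\frac12\int_{t_1}^tk^2(t')\,dt'$. The $\vec r$ integral in Equation 7 produces $\vec k/k^2-(\vec k+\vec q)/(\vec k+\vec q)^2$. The average of this over the azimuth of $\vec q$ is $\Theta(q-k)\,\vec k/k^2$. Hence

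$$F(\mu)=\frac1\mu\int_0^L\!dt\int\Gamma_t(dq)\int_0^t\!dt_1\int_{k<q}\frac{d^2k}{2\pi}\Big\langle\frac{\vec k\cdot\vec k(t_1)}{k^2}\,e^{-a/\mu}\Big\rangle , \tag{8}$$

where the walk runs backwards from $\vec k(t)=\vec k$.

Since $\langle|\vec k(t_1)|\rangle\le k+{\rm const}$, the integrals converge absolutely even without the exponential. Thus $F=\mu^{-1}\int M(da)\,e^{-a/\mu}$ with a real signed measure $M$ of finite total variation on $a>0$. It follows that $F$ is analytic for ${\rm Re}\,\mu>0$, continuous up to the imaginary axis away from the origin, and bounded by ${\rm const}/|\mu|$.

Now $(1-e^{-i\nu\mu})F(\mu)/\mu$ is integrated around the quadrant ${\rm Re}\,\mu\ge0$, ${\rm Im}\,\mu\le0$. On the large arc the integrand is $O(|\mu|^{-2})$. A small arc of radius $\delta$ contributes at most $\nu\int d\theta\int|M|(da)\,e^{-a\cos\theta/\delta}$, which tends to zero by dominated convergence. The integrals along the two axes are therefore equal, and the real part gives

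$$\Phi_{\rm rad}=2\bar\alpha\int_0^\infty\frac{d\mu}{\mu}\,(1-\cos\nu\mu)\,F(\mu). \tag{9}$$

For real $\mu$ Equation 6 describes diffusion with absorption. An analogous equation at imaginary frequency is known from the study of thermal screening masses [16]. What matters here is that the weight in Equation 9 is never negative. Every inequality for $F$ at real $\mu$ is thus inherited by $\Phi_{\rm rad}$. From now on $\mu>0$.

### 3.2 Dependence on Density and Path Length

In two dimensions $\nabla^2[\vec r\,\varphi(y)]=\vec r\,(4y\varphi''+8\varphi')$, and the bracket is the radial Laplacian in four dimensions. Comparison with the free solution gives $\nabla_1G=2\pi\vec r\,G^{(4)}$, where $G^{(4)}\ge0$ is the four-dimensional Green function with the same $v$. Inserting the Feynman–Kac formula for $G^{(4)}$ into the double integral of Equation 5 yields

$$F(\mu)=\int_0^\infty\!dt_1\int_{t_1}^\infty\!\frac{dt_2}{(t_2-t_1)^2}\,\Big\langle1-\exp\Big[-\int_{t_1}^{t_2}\!dt\;v(B_t^2/\mu,t)\Big]\Big\rangle . \tag{10}$$

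Here $B_t$ is a standard four-dimensional Brownian bridge that vanishes at $t_1$ and $t_2$.

Consequently $F$ and $\Phi_{\rm rad}$ are *increasing and concave functionals of* $v$. Furthermore, the Taylor polynomials of $1-e^{-x}$ lie alternately above and below it for $x\ge0$, and Equation 9 holds order by order. The opacity expansion therefore overestimates $\Phi_{\rm rad}$ when stopped at an odd order and underestimates it when stopped at an even order. In particular $\Phi_{\rm rad}\le\Phi_1$.

The path length dependence is restricted as well. Stretching all times by $\lambda\ge1$ replaces $v(y,t)$ in Equation 10 by $\lambda v(\lambda y,\lambda t)$. Suppose that $v/y$ does not increase with $y$, as for a screened Coulomb interaction. In a static medium the new potential is then at most $\lambda^2v$. In addition $dF/dL$ increases with $L$, because by Equation 7 it is an integral of a positive function over $0<t-t_1<L$. Therefore

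$$\lambda\,\Phi_{\rm rad}(L)\le\Phi_{\rm rad}(\lambda L)\le\lambda^2\,\Phi_{\rm rad}(L). \tag{11}$$

The familiar linear and quadratic laws are thus strict limits. For a density proportional to $1/t$, with the formation time stretched along with $L$, the upper limit is $\lambda\Phi_{\rm rad}(L)$.

### 3.3 Comparison of Two Media

A lower limit on $F$ requires more work. Let $u$ be defined by $\int_0^tdt_1\nabla_1G=(\mu\vec r/\pi r^2)\,u(y,t)$. Equations 6 and 7 become

$$\partial_tu=(D-v)u,\quad D=\frac2\mu\,y\,\partial_y^2,\qquad F=\int_0^L\!dt\,(v,u). \tag{12}$$

The scalar product is $(v,u)=\int_0^\infty vu\,dy/y$. The boundary values are $u(0,t)=1$ and $u(y,0)=0$ for $y>0$. In vacuum $u=e^{-\mu y/2t}$, and in a medium $u$ lies between zero and this value. The operator $D$ generates Feller's branching diffusion, whose connection with four-dimensional bridges is known in probability theory [17].

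A second function $\tilde u$ is defined by $-\partial_t\tilde u=(D-v)\tilde u$ with $\tilde u(y,L)=\tilde u(0,t)=1$.

For two media $v_1$ and $v_2$ let $d=u_2-u_1$ and $e=1-\tilde u_2$. They obey
$$\partial_td=(D-v_2)d+(v_1-v_2)u_1,\qquad -\partial_te=(D-v_2)e+v_2 .$$
Both vanish at $y=0$ and $d$ falls exponentially, so two partial integrations give $(e,Dd)=(De,d)$. It follows that
$$\partial_t(e,d)=(e,(v_1-v_2)u_1)-(v_2,d).$$
The time integral of the left-hand side is zero, since $d=0$ at $t=0$ and $e=0$ at $t=L$. Inserting this into $F[v_1]-F[v_2]=\int dt\,[(v_1-v_2,u_1)-(v_2,d)]$ leads to

$$F[v_1]-F[v_2]=\int_0^L\!dt\int_0^\infty\frac{dy}{y}\,(v_1-v_2)\,u_1\tilde u_2 . \tag{13}$$

### 3.4 The Harmonic Medium as a Lower Limit

The decisive property of $\tilde u$ is that it is positive in momentum space as well. The power series of $J_0$ shows that

$$D\,J_0(k\sqrt y)=\frac1{2\mu}\int_0^{k^2}\!dl^2\,\big[J_0(l\sqrt y)-J_0(k\sqrt y)\big]. \tag{14}$$

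The right-hand side generates a Markov process in which $k^2$ jumps, at the rate $k^2/2\mu$, to a uniformly distributed smaller value. So $e^{\Delta t\,D}$ maps Fourier transforms of isotropic probability distributions to functions of the same kind. The same holds for multiplication by $e^{-\Delta t\,v}$, which adds the momentum transfers received during $\Delta t$.

Now $\tilde u$ is the limit of alternating products of these two operations applied to the constant 1, and it is continuous at $y=0$. By Lévy's continuity theorem there is a probability distribution $P_t$ with

$$\tilde u(y,t)=\int P_t(dk)\,J_0(k\sqrt y). \tag{15}$$

Two standard integrals are needed next:

$$\begin{aligned}\frac{1-J_0(q\sqrt y)}{y}&=\frac14\int_0^{q^2}\!dl^2\,\ln\frac{q^2}{l^2}\,J_0(l\sqrt y),\\
\int_0^\infty\!dy\,e^{-y/4w}J_0(l\sqrt y)J_0(k\sqrt y)&=4w\,e^{-w(l^2+k^2)}I_0(2wkl).\end{aligned} \tag{16}$$

Because $I_0\ge1$, the second integral is at least $e^{-wl^2}$ times its value at $l=0$. Averaging over $k$ with $P_t$ and integrating over $l$ with the first line gives, for every $w>0$,

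$$\int_0^\infty\frac{dy}y\,v\,e^{-y/4w}\,\tilde u\;\ge\;\frac{E_t(w)}{4w}\int_0^\infty\!dy\,e^{-y/4w}\,\tilde u,\qquad E_t(w)=\int\Gamma_t(dq)\,{\rm Ein}(q^2w). \tag{17}$$

Here
$${\rm Ein}(x)=\int_0^x\frac{d\theta}{\theta}(1-e^{-\theta})=x\int_0^1\! d\theta\,\ln(1/\theta)\,e^{-x\theta}.$$
Thus $E_t(w)$ increases with $w$ and $E_t(w)/w$ decreases. For $\tilde u=1$ both sides of Equation 17 equal $E_t(w)$. In particular $F_1=\int dt\,E_t(t/2\mu)$.

For a harmonic medium $h=\hat q(t)\,y/4$ the solutions are $u=e^{-y/4w}$ and $\tilde u=e^{-by/4}$, with

$$\dot w=\frac1{2\mu}-\hat qw^2,\quad w(0)=0,\qquad \dot b=\frac{b^2}{2\mu}-\hat q,\quad b(L)=0, \tag{18}$$

and $F[h]=\int dt\,\hat qw$. Equation 13 with $v_1=h$ and $v_2=v$, together with Equation 17, now shows that

$$F[v]\ge F[h]\qquad\text{whenever}\qquad\hat q(t)\le\frac{E_t(w(t))}{w(t)}\quad\text{for all }t. \tag{19}$$

### 3.5 Results

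Choosing equality in the condition of Equation 19 gives a lower limit $F_-$ that is determined by one ordinary differential equation:

$$F_-=\int_0^L\!dt\,E_t(w),\qquad\dot w=\frac1{2\mu}-wE_t(w),\quad w(0)=0 . \tag{20}$$

By concavity $F[v]$ also lies below the tangent at $h$. According to Equation 13 this tangent is
$$F_+=\int_0^L\! dt\,\big[E_t(\bar w)+\hat q\,(w-\bar w)\big],\qquad \bar w=\frac{w}{1+bw}\le w.$$
With $\hat q=E_t(w)/w$ each of the two terms contributes at most $F_-$, so that

$$\boxed{F_-\le F\le F_+\le2F_-} \tag{21}$$

for every cross section and every expansion history. Both $F_\pm$ are exact at first order in opacity. They are also exact in the harmonic limit, where $E_t=\hat qw$.

The factor 2 is a worst case. In a long static medium $bw\to1$, so that $F_+/F_-\to\frac12+E(w/2)/E(w)$. For a Coulomb tail $E\propto w\ln(1/m^2w)$, with $m$ of the order of the screening mass. The relative gap is then $\ln2/[2\ln(1/m^2w)]$.

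The expression $F_+$ has the structure of the improved opacity expansion at next-to-leading order [11]. At real $\mu$ it is an upper limit for *any* $\hat q(t)\ge0$, so the matching scale can be fixed by minimisation.

For Section 4 a lower limit in terms of $\Phi_1$ alone is needed. Since $w\le t/2\mu$, the choice $\hat q=(2\mu/t)\,\chi(t)$ with $\chi(t)=E_t(t/2\mu)$ satisfies the condition of Equation 19. The substitution $w=S/(2\mu\dot S)$ gives $\ddot S=\hat qS/2\mu$ with $S(0)=0$, $\dot S(0)=1$, and $F[h]=\ln\dot S(L)$. This is Arnold's formula [10].

By the Gelfand–Yaglom formula [18] (see also [14]), $\dot S(L)=\det(1+A)$ with the positive semidefinite kernel $A(t,t')=\sqrt{\hat q(t)\hat q(t')}\,\min(t,t')/2\mu$. Its eigenvalues $a_j$ satisfy $\sum a_j=F_1$. They also satisfy $\sum a_j^2\le cF_1^2$ if $c$ is chosen such that, for all $\mu$,

$$\langle t_</t_>\rangle\le c . \tag{22}$$

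Here $t_<$ and $t_>$ are the smaller and the larger of two times drawn independently with weight $\chi(t)$. The value $c=1$ is always allowed. The function $\ln(1+a)/a$ is convex and decreasing, so Jensen's inequality with the weights $a_j/F_1$ gives

$$F\ge\sum_j\ln(1+a_j)\ge\frac1c\ln(1+cF_1). \tag{23}$$

It remains to integrate over $\mu$. Let $a_0=\Phi_1/(\pi\bar\alpha\nu)$, so that $a_0/\mu$ and $F_1$ give the same result in Equation 9. Because $\mu F_1$ increases with $\mu$, the difference $F_1-a_0/\mu$ changes sign once, from negative to positive, at some $\mu_*$. Both functions decrease, so both lie above $F_*=F_1(\mu_*)$ for $\mu<\mu_*$ and below it for $\mu>\mu_*$. On either side the mean value theorem yields
$$\ln(1+cF_1)-\ln\Big(1+\frac{ca_0}{\mu}\Big)\ge\frac{c\,(F_1-a_0/\mu)}{1+cF_*}.$$
The right-hand side integrates to zero in Equation 9. Hence

$$\boxed{\frac{\bar\alpha}{c}\,\psi\Big(\frac{c\,\Phi_1}{\pi\bar\alpha}\Big)\le\Phi_{\rm rad}\le\Phi_1} \tag{24}$$

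with the increasing and concave function

$$\psi(X)=2\int_0^\infty\frac{d\theta}\theta(1-\cos\theta)\ln\Big(1+\frac X\theta\Big)=(\gamma_E+\ln X)^2-{\rm Ci}^2X+{\rm Si}\,X\,(\pi-{\rm Si}\,X). \tag{25}$$

The two forms agree because both vanish at $X=0$ and have the derivative
$$\psi'(X)=\frac2X\Big[\gamma_E+\ln X-{\rm Ci}\,X\cos X-\Big({\rm Si}\,X-\frac\pi2\Big)\sin X\Big],\qquad \psi'(0)=\pi .$$

With $c=1$ the lower limit is reached by very soft scatterings in a thin layer, where $A$ has a single non-zero eigenvalue. It can therefore be improved only with further knowledge of the medium.

## 4 The Largest Possible Scattering Contribution

### 4.1 Description of the Model

The rate is written as

$$\Gamma_t(dq)=\rho(t)\,\Lambda(t)^{-2}\,\sigma(d\bar q),\qquad q=\Lambda(t)\,\bar q , \tag{26}$$

where $\rho$ is the density. The cross section $\sigma$ is arbitrary in size and shape. Its momentum scale may follow the temperature as $\Lambda\propto T^\eta$ with $0\le\eta\le1$. The case $\eta=0$ is a fixed cross section as in [1], and $\eta=1$ is a scale invariant plasma. The abbreviation $[\varphi]=\int dt\,\rho\,\varphi$ will be used.

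Inserting $F_1$ into Equation 9 gives

$$\begin{aligned}\Phi_1&=\frac{\alpha_sC_R\,\nu}2\int\sigma(d\bar q)\,\bar q^2\,\big[\,t\,R(\nu\bar q^2\Lambda^2t/2)\,\big],\\
R(s)&=\frac2{\pi s}\int_0^\infty\frac{d\theta}\theta(1-\cos\theta)\,{\rm Ein}(s/\theta).\end{aligned} \tag{27}$$

The function $R$ is decreasing and convex, because ${\rm Ein}(x)/x$ is, and $R(0)=1$. Jensen's inequality is now applied to the time integrals, with weight $\rho t$ in Equation 27 and weight $\rho\Lambda^{-2}$ in Equation 3. With $x=\nu\bar q^2[1/T]/(4[\Lambda^{-2}])$ the result is

$$\Phi_1\ge\frac{\alpha_sC_R\,\nu}2\,[t]\int\sigma(d\bar q)\,\bar q^2R(zx),\qquad
\Phi_{\rm el}\le\frac{C_R\,\nu}{4C_A}\,[1/T]\int\sigma(d\bar q)\,\bar q^2\,\frac{g(x)}x . \tag{28}$$

The unknown cross section drops out when the two integrands are compared. One obtains $\Phi_1\ge\kappa K\Phi_{\rm el}$, where

$$K=2\alpha_sC_A\frac{[t]}{[1/T]},\qquad z=\frac{2[\Lambda^2t^2][\Lambda^{-2}]}{[t][1/T]},\qquad\kappa=\inf_{x>0}\frac{xR(zx)}{g(x)} . \tag{29}$$

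The Appendix shows that for $z\le7.6$ one has $\kappa\ge0.9$ in case A and $\kappa\ge0.7$ in case B.

The plasma is now taken to be the homogeneous one of [1]. It forms at $\tau_i=0.2$ fm and expands longitudinally, with $\rho\propto1/t$ and $T=0.175\ {\rm GeV}\,(5\ {\rm fm}/t)^{1/3}$. It hadronises at $t=5$ fm. Then
$$K=\frac{2\alpha_sC_A\,(L-\tau_i)}{3\,\big(1/T(L)-1/T(\tau_i)\big)}.$$
By Hölder's inequality $\ln z$ is convex in $\eta$, so only the end points have to be checked. For $L=5$ fm they give $z=7.52$ at $\eta=0$ and $z=4.59$ at $\eta=1$.

In this plasma $\chi(t)$ is a superposition of functions ${\rm Ein}({\rm const}\cdot t^\beta)/t^\beta$ with $\beta=1-2\eta/3$. Thus $\chi$ decreases and $t\chi$ increases. The first property implies that the mean of $t_<$ at given $t_>$ is at most $(\tau_i+t_>)/2$. The second implies that $\langle\tau_i/t_>\rangle$ is no larger than for times uniformly distributed in $\ln t$. Equation 22 therefore holds with

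$$c=\frac12+\frac{1-(1+\ell)e^{-\ell}}{\ell^2},\qquad\ell=\ln\frac L{\tau_i}. \tag{30}$$

### 4.2 Results

Combining Equations 24 and 29 gives

$$\boxed{\ln\frac1Q\;\ge\;\Phi_{\rm el}+\frac{\alpha_sC_R}{\pi c}\;\psi\Big(\frac{c\,\kappa K\,\Phi_{\rm el}}{\alpha_sC_R}\Big)} \tag{31}$$

whenever $\Phi_{\rm el}\ge0$. Neither the cross section, nor the normalisation of the density, nor $p_\perp$ appears. The right-hand side increases with $\Phi_{\rm el}$, so a given suppression limits the share $f$. The limit becomes stronger with increasing $\alpha_s$.

For a quark with $L=5$ fm and $\alpha_s=0.3$, case A reads
$$\Phi_{\rm rad}\ge0.219\,\psi(5.07\,\Phi_{\rm el}).$$
The suppression in central collisions at RHIC corresponds to $Q\simeq0.2$, or $\Phi=1.609$. A share of 34% would mean $\Phi_{\rm el}=0.547$. Since $\psi(2.77)=4.91$, this already requires $\Phi\ge1.62$. Hence $f<34\%$. The other entries of Table 1 are obtained in the same way.

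| $L$ [fm] | $K$ | $z$ | $c$ | quark, A | gluon, A | quark, B | gluon, B |
|---|---|---|---|---|---|---|---|
| 2 | 2.42 | 3.80 | 0.627 | 44% | 39% | 50% | 44% |
| 3 | 2.97 | 5.11 | 0.603 | 40% | 34% | 45% | 40% |
| 5 | 3.88 | 7.52 | 0.581 | **34%** | **29%** | 39% | 34% |

*Table 1: Upper limits on the share $f$ for $Q=0.2$ and $\alpha_s=0.3$, valid for every cross section. The largest value of $z$ in $0\le\eta\le1$ is listed.*

The limits for $L=5$ fm cannot be lowered by much. Consider many very soft scatterings in a massless Boltzmann gas with $\nu T\to0$. The medium is then harmonic and $\Phi_1=K\Phi_{\rm el}$. Furthermore $\Phi_{\rm rad}=\bar\alpha\sum_j\psi(\lambda_jX)$, where $X=\Phi_1/\pi\bar\alpha$ and $\lambda_j=a_j/F_1$.

The kernel $A$ is proportional to $\sqrt{t_</t_>}$, and a constant trial function shows that the largest $\lambda_j$ exceeds 0.70. Since $\psi'\le\pi$,
$$\Phi_{\rm rad}\le\bar\alpha\,[\psi(0.7X)+0.3\pi X].$$
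For a quark with $\Phi_{\rm el}=0.27\cdot1.609$ this gives $\Phi<1.60$. The same holds for a gluon with $\Phi_{\rm el}=0.24\cdot1.609$. The largest possible share in case A is therefore enclosed by

$$27\%\le f_{\max}\le34\%\quad\text{(quarks)},\qquad24\%\le f_{\max}\le29\%\quad\text{(gluons)}.$$

Two more consequences follow for the quark. Scattering can supply half of the energy loss only if $\psi(X)/X\le0.901$ at $X=5.07\,\Phi_{\rm el}$. As $\psi(14)=12.8$, this requires $X>14$ and thus $Q<0.004$. Secondly, a cross section tuned to give the factor 0.2 by scattering alone induces so much radiation that $Q<0.025$.

### 4.3 Discussion

The 50% found in [1] belongs to one choice of the cross section, and a larger choice reproduces the whole suppression in central collisions [2]. Equation 31 removes this freedom, because the radiation grows together with the scattering.

The comparison with [1] depends on how the contribution is counted. As a share of the shift of the spectrum, one half is excluded for the long paths that are typical of central collisions. If instead $1-e^{-\Phi_{\rm el}}$ is compared with $1-Q$, the limit of 34% corresponds to 53%. Counted in this way, the earlier number is close to the most that the inequality allows for any cross section. Zakharov's perturbative calculation [4] gives a ratio of mean losses of 0.3–0.4 for quarks at 10 GeV, which is a share of similar size to the one found here.

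The inequalities are exact consequences of the formulae in Section 2 and share their approximations. The coupling is fixed, and the gluon mass and the kinematic limits on the energy and angle of the radiation are neglected. These effects tend to reduce the radiation and would raise the share. They are not small for $p_\perp\lesssim10$ GeV [15], the range simulated in [1], so Table 1 is a statement about the high energy limit.

The table also refers to the leading parton on a given path. The average over production points, the Cronin effect and fragmentation are not included. The limit does not apply to reconstructed jets, which recover part of the radiation.

## 5 Conclusions and Outlook

The scattering contribution to jet quenching can be limited without knowing the soft cross section. In the high energy limit, with $\alpha_s=0.3$, scattering supplies at most 34% of the energy loss of a quark that crosses 5 fm of an expanding Boltzmann plasma and is suppressed by a factor five. Very soft scattering reaches at least 27%.

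The limit follows from a more general result. At imaginary gluon energy the coherent radiation problem becomes a diffusion problem, which enters the quenching factor with a positive weight. The resummed quenching exponent is monotonic and concave in the scattering rate and is bracketed by successive orders in opacity. It is enclosed by Equations 21 and 24 for any medium. These bounds can also serve as checks of numerical solutions in the same limit.

The main open task is the extension to finite parton energy. A constant gluon mass $m_g$ only adds the positive factor $e^{-m_g^2(t_2-t_1)/2\mu}$ to Equation 10 and seems accessible. A cut on the gluon energy spoils the positivity of the weight in Equation 9 and will need a further idea.

## Appendix: The Constant $\kappa$

Since $R$ decreases, it is sufficient to consider $z=7.6$. Let $H(s)=\pi sR(s)/2$. Equation 27 gives
$$sH'(s)=\ln s+2\gamma_E+2\,{\rm Re}\,K_0(2\sqrt{is}).$$
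Integration leads to
$$H(s)={\rm Re}\sum_{k\ge1}\frac{(is)^k}{k\,(k!)^2}\Big[2\sum_{j=1}^k\frac1j+\frac1k-2\gamma_E-\ln(is)\Big]
=\frac12(\ln s+2\gamma_E)^2+\frac{\pi^2}{24}-4\int_{2\sqrt s}^\infty\frac{d\xi}\xi\,{\rm ker}\,\xi .$$
The constant $\pi^2/24$ follows from $\psi(X)=2\int_0^\infty d\xi\,e^{-\xi}H(X\xi)$ and Equation 25 at large $X$. The term with the Kelvin function is smaller than 0.002 in magnitude for $s\ge14$.

The function $g_B(x)/x=\int_0^1d\theta\,e^{-x\theta}$ is convex, and by Equation 4 so is $g_A(x)/x$. On any interval these functions lie below their chords, while $R$ lies above each of its tangents. It is therefore enough to compare one tangent of $R$ with $\kappa g/x$ at the two ends of the interval. This is done in Table 2 for $0\le x\le4$.

| interval in $x$ | $s_0$ | $R(s_0)$ | $R'(s_0)$ | tangent | $0.9\,g_A/x$ | $0.7\,g_B/x$ |
|---|---|---|---|---|---|---|
| 0 … 1/4 | 1 | 0.805 | −0.1231 | 0.928, 0.694 | 0.900, 0.675 | 0.700, 0.619 |
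| 1/4 … 9/16 | 3 | 0.636 | −0.0603 | 0.702, 0.559 | 0.675, 0.549 | 0.619, 0.535 |
| 9/16 … 1 | 6 | 0.504 | −0.0324 | 0.560, 0.452 | 0.549, 0.443 | 0.535, 0.442 |
| 1 … 25/16 | 9 | 0.426 | −0.0210 | 0.456, 0.366 | 0.443, 0.357 | 0.442, 0.354 |
| 25/16 … 9/4 | 14 | 0.346 | −0.0124 | 0.372, 0.307 | 0.357, 0.289 | 0.354, 0.278 |
| 9/4 … 4 | 23 | 0.266 | −0.0064 | 0.304, 0.219 | 0.289, 0.194 | 0.278, 0.172 |

*Table 2: The tangent of $R$ at $s_0$, evaluated at $s=7.6\,x$, and the two elastic functions. Each pair gives the values at the two ends of the interval.*

For $x\ge4$ one has $g\le1$, while $xR(7.6x)\ge2H(30.4)/(7.6\pi)>0.908$ because $H$ increases. This establishes $\kappa\ge0.9$ in case A and $\kappa\ge0.7$ in case B.

## Bibliography

[1] K. Zapp, Diploma thesis, Heidelberg (2005), hep-ph/0511141.

[2] K. Zapp, G. Ingelman, J. Rathsman and J. Stachel, hep-ph/0512300.

[3] S. Wicks, W. Horowitz, M. Djordjevic and M. Gyulassy, nucl-th/0512076.

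[4] B. G. Zakharov, arXiv:0708.0816.

[5] B. Bert, C. Faraday and W. A. Horowitz, arXiv:2603.21861.

[6] T. Renk, arXiv:0708.4319 and arXiv:1112.2503.

[7] G. Jackson and S. Peigné, arXiv:2604.25997.

[8] R. Baier, Yu. L. Dokshitzer, A. H. Mueller, S. Peigné and D. Schiff, Nucl. Phys. B 483 (1997) 291; B. G. Zakharov, JETP Lett. 63 (1996) 952.

[9] M. Gyulassy, P. Lévai and I. Vitev, Nucl. Phys. B 594 (2001) 371; U. A. Wiedemann, Nucl. Phys. B 588 (2000) 303.

[10] P. Arnold, arXiv:0808.2767.

[11] Y. Mehtar-Tani, arXiv:1903.00506; J. Barata and Y. Mehtar-Tani, arXiv:2004.02323; J. H. Isaksen, A. Takacs and K. Tywoniuk, arXiv:2206.02811.

[12] S. Caron-Huot and C. Gale, arXiv:1006.2379.

[13] C. Andrés, L. Apolinário and F. Domínguez, arXiv:2002.01517.

[14] M. Rodríguez Calvo, arXiv:2611.11606.

[15] R. Baier, Yu. L. Dokshitzer, A. H. Mueller and D. Schiff, JHEP 09 (2001) 033, hep-ph/0106347.

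[16] B. B. Brandt, A. Francis, M. Laine and H. B. Meyer, arXiv:1404.2404.

[17] J. Pitman and M. Yor, Z. Wahrsch. Verw. Gebiete 59 (1982) 425.

[18] I. M. Gelfand and A. M. Yaglom, J. Math. Phys. 1 (1960) 48.
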